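\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\mathrm k}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Linearly presented squarefree monomial ideals]{A corrected regularity
bound for linearly presented squarefree monomial ideals, with a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bound stated by Dao and Vu for the regularity of a linearly presented
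squarefree monomial ideal is false in every degree $d\ge 2$. We give a short,
self-contained proof of a corrected bound, which equals theirs or exceeds it
by one, depending on the number of variables. The corrected bound still
answers the question of Dao and Takagi on cohomological dimension for
squarefree monomial ideals.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Castelnuovo--Mumford regularity of squarefree monomial
ideals whose first syzygies are linear. For positive integers $n$ and $d$, put
\begin{align*}
f(n,d)&=\max\left\{d,\left\lfloor\frac{(d-1)n}{d+1}\right\rfloor+1\right\},\\
g(n,d)&=n-\left\lfloor\frac{n}{d+1}\right\rfloor
         -\left\lfloor\frac{n-1}{d+1}\right\rfloor .
\end{align*}
We write $t_i$ for the largest degree of a generator of the $i$th module in
the minimal free resolution of $S/I$.

\begin{thm}\label{main}
Let $S=\kk[x_1,\ldots,x_n]$ be a polynomial ring over a field, and let $I\ne0$
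be an ideal generated by squarefree monomials of degree $d\ge1$. If $I$ is
linearly presented, then
\[
\reg(I)\le g(n,d).
\]
Moreover, $\reg(I)\le f(n,d)$ in each of the following cases:
\begin{enumerate}
\item the remainder of $n$ modulo $d+1$ is at most $(d+1)/2$;
\item $t_3\le 3(d+1)/2$.
\end{enumerate}
\end{thm}

The main theorem of Dao and Vu \cite[Theorem 1.1]{DV} asserts that
$\reg(I)\le f(n,d)$ always holds. \emph{That statement is false, so it cannot
be proved at full strength.} The edge ideal of the pentagon,
\[
I=(x_1x_2,\ x_2x_3,\ x_3x_4,\ x_4x_5,\ x_5x_1),
\]
has the minimal free resolution
\[
0\to S(-5)\to S(-3)^5\to S(-2)^5\to I\to0.
\]
It is linearly presented and has regularity $3$, whereas $f(5,2)=2$.
Lemma \ref{example} gives such a counterexample whenever
$3(d+1)/2<n\le 2d+1$.

Together, Theorem \ref{main} and Lemma \ref{example} decide the assertion of
\cite{DV} for all pairs $(n,d)$ except those with $n>2d+2$ and remainder
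greater than $(d+1)/2$. For these pairs we prove $\reg(I)\le f(n,d)+1$, and we
do not know whether the $+1$ can be removed.

Alexander duality turns the theorem into a statement about the cohomological
dimension $\cd(S,I)=\max\{i\mid H^i_I(S)\ne0\}$.

\begin{cor}\label{dual}
Let $I\subset S$ be a squarefree monomial ideal of height $c\ge1$ such that
$S/I$ satisfies Serre's condition $(S_2)$. Then
\[
\cd(S,I)=\pd(S/I)\le n-\left\lfloor\frac{n}{c+1}\right\rfloor
-\left\lfloor\frac{n-1}{c+1}\right\rfloor .
\]
\end{cor}

Bounds of this kind go back to Faltings \cite{F}. Huneke and Lyubeznik
\cite{HL} obtained the one above for normal quotients of regular local rings
containing a field, and Dao and Takagi \cite[Question 3.10]{DT} asked whether
$(S_2)$ is enough. For squarefree monomial ideals of height two, Dao, Huneke,
and Schweig \cite{DHS} proved a bound logarithmic in $n$.
Corollary \ref{dual} is also stated in \cite{DV}, but it is deduced there from
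the false inequality.

Our proof rests on the inequality $t_{p+q}\le t_p+t_q$ for monomial ideals.
This is a theorem of Adiprasito, Bj\"orner, Hakavuori, Margaritis, and Welker
\cite{ABHMW}. It was known earlier for $p=1$ \cite{HS}, and when the minimal
resolution is a differential graded algebra \cite{K}. The proof in
\cite{ABHMW} constructs a shuffle product on the chains of a lattice and a new
model for poset homology, the synor complex. We do not use their theorem, but
reprove it in a few lines. As in their work, the idea is to multiply a minimal
complex by itself using least common multiples. Here the product is Herzog's
generalized Taylor complex \cite{H}, and the inequality follows by comparing
the two edges of a double complex. The resulting proof of Theorem \ref{main}
needs no induction on $n$ or $d$ and no combinatorial criterion for linear
presentation.

Section \ref{proofs} contains the proofs, followed by the counterexamples.

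\section{Maximal shifts of linearly presented ideals}\label{proofs}

All modules are $\NN^n$-graded and all maps preserve multidegrees. We identify
multidegrees with monomials, write $[M]_m$ for the component of $M$ in
multidegree $m$, and write $S(-m)$ for the free module with one generator in
that multidegree.

Let $I$ be a non-zero proper monomial ideal, and let $F$ be the minimal free
resolution of $S/I$. Thus
\[
F_0=S,\qquad F_i=\bigoplus_m S(-m)^{\beta_{i,m}},\qquad
t_i=\max\{\deg m\mid \beta_{i,m}\ne0\},
\]
where we set $t_i=0$ if $F_i=0$. We have
\[
\reg(I)=\max\{t_i-i+1\mid i\ge1,\ F_i\ne0\}.
\]
If $I$ is generated in degree $d$, then $t_1=d$, and $I$ is linearly presented
exactly when $t_2\le d+1$. If $I$ is squarefree, then so are the multidegrees
in its Taylor resolution, and hence $t_i\le n$ for all $i$.

\begin{defn}
For modules $M$ and $N$, let $M*N$ be the module with components
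\[
[M*N]_m=[M]_m\otimes_\kk[N]_m,
\]
on which the variables act by $x_j(a\otimes b)=x_ja\otimes x_jb$.
\end{defn}

This product is an additive functor in each argument. The space $[S(-u)]_m$
has dimension one if $u$ divides $m$, and is zero otherwise. It follows that
\begin{equation}\label{free}
S(-u)*S(-v)\cong S(-\lcm(u,v)).
\end{equation}
Likewise $M*S=M=S*M$ and $(S/I)*(S/I)=S/I$, under the obvious identifications.

Let $P$ be the total complex of the double complex $(F_r*F_s)_{r,s\ge0}$. Each
of its two edges is a copy of $F$, so there are inclusions of complexes
\[
\iota\colon F=F*F_0\to P,\qquad \iota'\colon F=F_0*F\to P.
\]
The first assertion of the next lemma is a case of the theorem of \cite{H}.

\begin{lem}\label{edges}
The complex $P$ is a free resolution of $S/I$. The maps $\iota$ and $\iota'$
are homotopy equivalences, and they are homotopic to each other.
\end{lem}

\begin{proof}
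The modules of $P$ are free by \eqref{free}. In multidegree $m$, the complex
$P$ is $[F]_m\otimes_\kk[F]_m$. By the K\"unneth formula over the field $\kk$,
its homology is $[S/I]_m\otimes_\kk[S/I]_m$, concentrated in homological
degree zero. So $P$ resolves $(S/I)*(S/I)=S/I$. Both $\iota$ and $\iota'$ lift
the identity of $S/I$, and the rest is the comparison theorem for free
resolutions.
\end{proof}

The key step is the following lemma, whose statement is due to \cite{ABHMW}.

\begin{lem}\label{key}
Let $p,q\ge0$. If $\beta_{p+q,m}\ne0$, then $m=\lcm(u,v)$ for some monomials
$u,v$ with $\beta_{p,u}\ne0$ and $\beta_{q,v}\ne0$. In particular,
$t_{p+q}\le t_p+t_q$.
\end{lem}

\begin{proof}
Consider the complex $D=[P\otimes_S\kk]_m$. It is the direct sum of the spaces
\[
D_{r,s}=[(F_r*F_s)\otimes_S\kk]_m,
\]
and its differential $\partial$ maps $D_{r,s}$ into
$D_{r-1,s}\oplus D_{r,s-1}$. By \eqref{free}, it is enough to show that
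$D_{p,q}\ne0$.

Choose a non-zero $e\in[F_{p+q}\otimes_S\kk]_m$. Since $F$ is minimal, $e$ is
a cycle and not a boundary. By Lemma \ref{edges}, the cycles
$\iota(e)\in D_{p+q,0}$ and $\iota'(e)\in D_{0,p+q}$ represent the same
non-zero homology class of $D$. So $\iota(e)-\iota'(e)=\partial z$ for some
$z$ of total degree $p+q+1$. Write $z=z_++z_-$, where $z_+$ collects the
components with $r>p$ and $z_-$ those with $r\le p$. Then
\[
\iota(e)-\partial z_+=\iota'(e)+\partial z_- .
\]
The left side has components only with $r\ge p$, and the right side only with
$r\le p$. Hence this element lies in $D_{p,q}$. It is non-zero because
$\iota(e)$ is not a boundary.
\end{proof}

What remains is arithmetic. The comparison of $f$ and $g$ below also appears
in \cite[Lemma 2.10]{DV}.

\begin{lem}\label{arith}
The function $g(n,d)$ is non-decreasing in $n$, and $f(d,d)=g(d,d)=d$. If
$n=k(d+1)+s$ with $k\ge1$ and $0\le s\le d$, then
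\[
g(n,d)=\begin{cases} f(n,d)&\text{if } 2s\le d+1,\\
f(n,d)+1&\text{if } 2s>d+1.\end{cases}
\]
\end{lem}

\begin{proof}
Since $d+1\ge2$, at most one of the two floors in $g$ increases when $n$ is
replaced by $n+1$. So $g$ is non-decreasing. The values at $n=d$ are
immediate. For $k\ge1$ we have
\[
f(n,d)=n+1-2k-\left\lceil\frac{2s}{d+1}\right\rceil,\qquad
g(n,d)=n+1-2k-\min\{s,1\}.
\]
The ceiling equals $\min\{s,1\}$ if $2s\le d+1$, and equals $2$ otherwise.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $i\ge1$ with $F_i\ne0$, and put $j=t_i$, so that $j\le n$. We have to
bound $j-i+1$. Since $t_1=d$ and $t_2\le d+1$, Lemma \ref{key} gives
\[
j\le k(d+1)\ \text{ if } i=2k,\qquad j\le k(d+1)+d\ \text{ if } i=2k+1.
\]
In both cases
\[
\left\lfloor\frac{j}{d+1}\right\rfloor
+\left\lfloor\frac{j-1}{d+1}\right\rfloor\le i-1,
\]
and therefore $j-i+1\le g(j,d)\le g(n,d)$. This proves the first bound. In
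case (1) we have $g(n,d)=f(n,d)$ by Lemma \ref{arith}.

Now assume (2). If $i=1$, then $j-i+1=d$. If $i\ge2$, then $i$ is a sum of
$2$'s and $3$'s, so Lemma \ref{key} gives $j\le i(d+1)/2$. Hence
\begin{equation}\label{slope}
j-i+1\le j-\frac{2j}{d+1}+1\le\frac{(d-1)n}{d+1}+1.
\end{equation}
Since $j-i+1$ is an integer, it is at most $f(n,d)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dual}]
Let $I^\vee$ be the Alexander dual of $I$. By \cite[Corollary 3.7]{Y}, the
hypotheses imply that $I^\vee$ is generated in degree $c$ and linearly
presented. For squarefree monomial ideals, $\cd(S,I)=\pd(S/I)$ by \cite{SW},
and $\pd(S/I)=\reg(I^\vee)$ by \cite{T}. Apply Theorem \ref{main} to $I^\vee$.
\end{proof}

We turn to the examples showing that $g$ cannot always be replaced by $f$.
They are monomial multiples of path ideals of odd cycles. The Betti numbers of
such path ideals are known \cite{AF}, but we include the short computation.

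We use the criterion of Bayer and Sturmfels \cite[Section 1]{BS}. Label the
vertices of a polytope by monomials, and each face by the least common
multiple of the labels of its vertices. Suppose that, for every monomial $m$,
the faces whose labels divide $m$ form an empty or acyclic complex. Then the
homogenized cellular chain complex is a free resolution of the ideal generated
by the vertex labels. It is minimal if no face has the same label as one of
its proper faces.

\begin{lem}\label{example}
Suppose that $d+2\le n\le2d+1$. Then some linearly presented squarefree
monomial ideal $I\subset S$, generated in degree $d$, has
$\reg(I)=n-2=g(n,d)$. If $n>3(d+1)/2$, then $\reg(I)=f(n,d)+1$.
\end{lem}

\begin{proof}
Put $s=n-d-1$ and $r=2s+1$, so that $1\le s\le d$ and $n-r=d-s$. Reading
indices modulo $r$, let
\[
u_j=x_jx_{j+1}\cdots x_{j+s-1}\quad(1\le j\le r),\qquad J=(u_1,\ldots,u_r).
\]
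Label the vertices of an $r$-gon by $u_1,\ldots,u_r$ in cyclic order. The
edges then have labels $u_jx_{j+s}$, and the two-dimensional face has label
$x_1\cdots x_r$.

Let $m$ be a monomial. If $x_1\cdots x_r$ divides $m$, then every label
divides $m$. Otherwise, split the set $\{j\le r\mid x_j\text{ divides }m\}$
into maximal runs of cyclically consecutive indices. At most one run has
length at least $s$, since two such runs and the gaps between them would need
$2s+2>r$ indices. So the faces whose labels divide $m$ form a path (possibly a
single vertex) or the empty complex. The labels of the vertices, edges, and
two-dimensional face have degrees $s<s+1<r$. Hence the polygon supports the
minimal free resolution of $J$.

The ideal $I=x_{r+1}\cdots x_n\,J$ is squarefree and generated in degree $d$.
Its minimal resolution is that of $J$ shifted by $d-s$, namely
\[
0\to S(-n)\to S(-d-1)^r\to S(-d)^r\to I\to0.
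\]
So $I$ is linearly presented and $\reg(I)=n-2=g(n,d)$. The last assertion
follows from Lemma \ref{arith}.
\end{proof}

\begin{rem}
The pentagon is the case $d=2$, $n=5$. The argument of \cite{DV} breaks down
at its Lemma 2.9(2), which claims that $f(n-j,d)+j-2\le f(n,d)$ whenever
$j\le d+1$ and $n>d$. The proof given there discards the case $n-j=d$, in
which the claim can fail. For $(n,d,j)=(5,2,3)$ it reads $3\le2$.
\end{rem}

\begin{rem}
For $n>2d+2$ with remainder greater than $(d+1)/2$, we have not decided
whether $\reg(I)\le f(n,d)$. It would suffice to prove $t_5\le5(d+1)/2$.
Indeed, every positive integer $i\ne1,3$ is a sum of $2$'s and $5$'s, so
\eqref{slope} would hold for those $i$. For $i=1,3$ we already have
$t_i-i+1\le2d-1=f(2d+2,d)\le f(n,d)$. Lemma \ref{key} gives only
$t_5\le3d+2$.
\end{rem}

\end{document}
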